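\documentclass[11pt,a4paper]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xspace}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\OCT}{\textsc{Odd Cycle Transversal}\xspace}
\newcommand{\EBip}{\textsc{Edge Bipartization}\xspace}
\newcommand{\PN}{\textsc{Principal Nullity}\xspace}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\BigOh}{\mathcal{O}}
\DeclareMathOperator{\oct}{oct}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nul}{null}

\title{Compression via Schur Complements: A Short Proof of the Polynomial Kernel for Odd Cycle Transversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
{\small
In the \OCT problem (OCT), the task is to meet all odd cycles of a graph with at most~$k$ vertices. Kratsch and Wahlstr\"om (SODA 2012) used matroid theory to compress OCT to~$\BigOh(k^{4.5})$ bits and \EBip to~$\tilde\BigOh(k^3)$ bits, in randomized polynomial time, without false negatives and with error exponentially small in~$k$.

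We give a short and elementary proof of their theorem. From any odd cycle transversal~$X$, one Gaussian elimination in a random adjacency matrix produces a~$2|X|\times2|X|$ matrix. With high probability, the optimum is~$|X|$ minus the largest nullity of a principal submatrix. This follows from K\H{o}nig's theorem and the Schwartz--Zippel lemma, without matroids, disjoint paths, or the lemma of Reed, Smith, and Vetta. A standard region growing argument, included in full, supplies~$X$. The resulting size is~$\BigOh(k^3\log^3k)$ bits for both problems.
}
\end{abstract}

\section{Introduction}

Kernelization measures how far a hard instance can be shrunk in polynomial time. Given an instance with parameter~$k$, one wants an equivalent instance whose size is polynomial in~$k$. The result is called a \emph{kernel} if it belongs to the same problem, and a \emph{compression} if it may belong to another one. Many kernels come from local reduction rules with short proofs. The known kernels for \OCT rest on considerably more theory, and the aim of this paper is to show how little of it is needed.

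\paragraph{The Odd Cycle Transversal problem.}
An \emph{odd cycle transversal} of a graph~$G$ is a vertex set~$X$ such that~$G-X$ is bipartite, and~$\oct(G)$ is the least size of such a set. \OCT (OCT) is the question whether~$\oct(G)\le k$. In \EBip, edges are deleted in place of vertices. Reed, Smith, and Vetta~\cite{RSV} showed that OCT is fixed-parameter tractable. Kratsch and Wahlstr\"om~\cite{KW} obtained the first polynomial kernels, through randomized compressions of size~$\BigOh(k^{4.5})$ for OCT and~$\tilde\BigOh(k^3)$ for \EBip.

\paragraph{What do the known proofs need?}
The proof in~\cite{KW} starts from an approximate solution, found by the semidefinite programming algorithm of Agarwal et al.~\cite{ACMM} or, for edges, by the algorithm of Avidor and Langberg~\cite{AL}. The lemma of Reed, Smith, and Vetta turns the optimum into a minimum over terminal cuts. Menger's theorem turns cuts into linkages, and a gadget turns linkages into independent sets of one gammoid. The gammoid is represented by dualizing a random representation of a transversal matroid~\cite{IP,Marx}, and the entries are then shortened modulo a random prime. The later kernel of the same authors~\cite{KW2} adds representative sets to the gammoid representation, and thereby produces a graph directly. Koana and Kumabe~\cite{KK} recently derandomized that kernel using almost multilinear representations of gammoids.

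\paragraph{Our work.}
All of these proofs translate OCT into cuts and then, inside the matroid representation, translate cuts into bipartite matchings. We omit both translations. Given an odd cycle transversal~$X$, take two copies of~$G$ joined by a perfect matching, put random entries in the adjacency matrix, and eliminate everything except the copies of~$X$. With high probability, the remaining matrix~$S$ satisfies
\[
  \oct(G)=|X|-\max_U\ \nul S[U,U],
\]
where~$\nul$ denotes nullity and~$S[U,U]$ ranges over the principal submatrices. The reason is that vertex covers of the doubled graph correspond to covers of submatrices by rows and columns, and the least size of such a cover is a rank. The proof occupies Section~\ref{section:encoding}.

The set~$X$ could be taken from~\cite{ACMM,AL}, as in~\cite{KW}, and this would give the bounds stated there. Instead, Section~\ref{section:approx} replaces both algorithms by a short rounding argument with~$|X|=\BigOh(k\log k)$. Theorem~\ref{theorem:main} therefore gives size~$\BigOh(k^3\log^3k)$ for both problems. Its proof quotes only textbook facts: K\H{o}nig's theorem, the Schwartz--Zippel lemma, an explicit family of finite fields, and the polynomial-time solvability of linear programs.

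\paragraph{Related work.}
The ingredients have all been used before. The doubled graph is the standard reduction from OCT to \textsc{Vertex Cover} above a matching (see~\cite{Book}). Krithika and Narayanaswamy~\cite{KN} used it to replace the cut computations of~\cite{RSV} by exponentially many bipartite vertex cover computations. Compression by partial Gaussian elimination of a random Tutte matrix is due to Wahlstr\"om~\cite{W}, who applied it to cycles through specified vertices. Closest to our proof is the work of Assadi, Khanna, Li, and Tannen~\cite{AKLT}. They sketch matchings by such an elimination and then, by reducing cuts to matchings, obtain a matroid-free version of the cut sketch of~\cite{KW}. What we add is the direct formula above. It needs no cut sketch, and the matching between the two copies of~$G$ provides an invertible block to eliminate.

We claim no new technique for the rounding step. It is the region growing of Leighton and Rao~\cite{LR} and Garg, Vazirani, and Yannakakis~\cite{GVY}, which Even et al.~\cite{ENSZ} used to approximate subset feedback sets within a logarithm of the fractional optimum. For uniform weights, the bound is a theorem of Gy\H{o}ri, Kostochka, and {\L}uczak~\cite{GKL} on graphs without short odd cycles; see also~\cite{HR}.

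\section{Preliminaries}

\subsection{Parameterized complexity and kernelization}\label{section:prelim}

Let~$\Q$ be a parameterized problem. A \emph{randomized compression} of size~$h(k)$ is a randomized polynomial-time algorithm that maps each instance~$(x,k)$ of~$\Q$ to an instance of a fixed problem~$\Q'$ with at most~$h(k)$ bits. It has \emph{no false negatives} if YES-instances always go to YES-instances. Its \emph{error} is the probability that a given NO-instance goes to a YES-instance. Following~\cite{KW}, we speak of a \emph{polynomial coRP-kernelization} if~$\Q'=\Q$, the output size and parameter are polynomial in~$k$, there are no false negatives, and the error is at most~$1/2$. If~$\Q'$ is in NP and~$\Q$ is NP-hard with its parameter in unary, then the condition~$\Q'=\Q$ can be achieved by appending a Karp reduction from~$\Q'$ to~$\Q$.

\subsection{Matrices}

For~$m=2\cdot3^j$, the polynomial~$z^m+z^{m/2}+1$ is irreducible over~$\F_2$~\cite[Section~1.1]{vL}. So for every integer~$b\ge1$ we have an explicit field~$\F_{2^m}$ with~$b\le m\le3b$, whose elements are~$m$-bit strings and whose arithmetic takes time polynomial in~$m$. We use only these fields.

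We write~$M[I,J]$ for the submatrix of~$M$ with rows~$I$ and columns~$J$. A \emph{line} is a row or a column. The \emph{nullity}~$\nul M$ of a square matrix is its order minus its rank; the empty matrix counts as invertible. The following fact is classical~\cite{Edmonds,Lovasz}.

\begin{proposition}\label{proposition:rank}
Let~$M$ be a matrix over a finite field~$\F$ with independent uniform entries in a set~$P$ of positions and zeros elsewhere. Let~$c$ be the least number of lines covering~$P$. Then always~$\rank M\le c$, and equality fails with probability at most~$c/|\F|$.
\end{proposition}

\begin{proof}
The matrix is a sum of~$c$ matrices, each supported on one line, so its rank is at most~$c$. By K\H{o}nig's theorem,~$P$ contains~$c$ positions with no two on a line. The~$c\times c$ minor through them is a polynomial of degree~$c$ in the random entries. It is nonzero, since the product of these~$c$ entries has coefficient~$\pm1$. By the Schwartz--Zippel lemma~\cite{Schwartz,Zippel}, it vanishes with probability at most~$c/|\F|$.
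\end{proof}

\section{Polynomial encoding of the optimum using a Schur complement}\label{section:encoding}

Let~$G=(V,E)$ be a graph with~$n$ vertices, let~$X$ be an odd cycle transversal of size~$t$, and let~$\chi\colon V\setminus X\to\{0,1\}$ be a proper coloring of~$G-X$.

Let~$H$ be the graph on~$V\times\{0,1\}$ with edges~$(u,i)(v,i)$ for~$uv\in E$ and~$i\in\{0,1\}$, and~$(v,0)(v,1)$ for~$v\in V$. If we read~$(v,i)$ as ``$v$ gets color~$i$'', then the independent sets of~$H$ are exactly the proper 2-colorings of induced subgraphs of~$G$. The largest has size~$n-\oct(G)$, so a minimum vertex cover of~$H$ has size~$n+\oct(G)$. Partition the vertices of~$H$ into
\[
  L=\{(v,\chi(v)):v\notin X\},\qquad R=\{(v,1-\chi(v)):v\notin X\},\qquad Z=X\times\{0,1\}.
\]
The sets~$L$ and~$R$ are independent, have size~$n-t$, and are joined by a perfect matching.

Let~$A$ be a random matrix over a finite field~$\F$, with rows and columns indexed by~$V(H)$. For each \emph{ordered} pair~$(a,b)$ of adjacent vertices, choose the entry in position~$(a,b)$ uniformly and independently; all other entries are zero. For~$U\subseteq Z$, let
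\[
  A_U=A[L\cup U,\,R\cup U]=\begin{pmatrix}A[L,R]&A[L,U]\\A[U,R]&A[U,U]\end{pmatrix},
\]
and let~$c(U)$ be the least number of lines of~$A_U$ that cover all its positions~$(a,b)$ with~$ab\in E(H)$. This number does not depend on the random choices.

\begin{lemma}\label{lemma:cover}
We have~$n+\oct(G)=\min_{U\subseteq Z}\bigl(|Z\setminus U|+c(U)\bigr)$.
\end{lemma}

\begin{proof}
Let~$C$ be a minimum vertex cover of~$H$, and put~$U=Z\setminus C$. If~$(a,b)$ is a position of~$A_U$ with~$ab\in E(H)$, then~$a\in C\cap L$ or~$b\in C\cap R$, because~$C$ avoids~$U$. Hence~$c(U)\le|C\setminus Z|$, and so~$|Z\setminus U|+c(U)\le|C|=n+\oct(G)$.

Conversely, take any~$U\subseteq Z$ and a cover by~$c(U)$ lines. Since~$L$ and~$R$ are independent, every edge of~$H$ that avoids~$Z\setminus U$ can be written as~$ab$ with~$a\in L\cup U$ and~$b\in R\cup U$. Row~$a$ or column~$b$ is then among the chosen lines. So the vertices indexing these lines, together with~$Z\setminus U$, form a vertex cover of~$H$ of size at most~$|Z\setminus U|+c(U)$.
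\end{proof}

All matrices~$A_U$ share the block~$A[L,R]$, which we can therefore eliminate in advance. If this block is invertible, define the \emph{Schur complement}
\[
  S=A[Z,Z]-A[Z,R]\,A[L,R]^{-1}A[L,Z].
\]
It is a~$2t\times2t$ matrix. Put~$\nu(S)=\max_{U\subseteq Z}\nul S[U,U]$.

\begin{lemma}\label{lemma:nullity}
Whenever~$A[L,R]$ is invertible,~$t-\nu(S)\le\oct(G)$. With probability at least~$1-2n4^t/|\F|$, the block~$A[L,R]$ is invertible and~$t-\nu(S)=\oct(G)$.
\end{lemma}

\begin{proof}
Suppose that~$A[L,R]$ is invertible. In~$A_U$, subtract~$A[U,R]\,A[L,R]^{-1}$ times the upper block row from the lower one. The lower block row becomes~$(\,0\ \ S[U,U]\,)$, so~$\rank A_U=n-t+\rank S[U,U]$. As~$|Z\setminus U|=2t-|U|$, we get
\begin{equation}\label{eq:schur}
  n+t-\nu(S)=\min_{U\subseteq Z}\bigl(|Z\setminus U|+\rank A_U\bigr).
\end{equation}
Proposition~\ref{proposition:rank} gives~$\rank A_U\le c(U)$, so the first claim follows from Lemma~\ref{lemma:cover}.

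There are~$4^t$ sets~$U$, and~$c(U)\le2n$ for each. By Proposition~\ref{proposition:rank} and a union bound, with the stated probability we have~$\rank A_U=c(U)$ for all~$U$. In that event~$A_\emptyset=A[L,R]$ is invertible, since the perfect matching between~$L$ and~$R$ forces~$c(\emptyset)=n-t$. Moreover, the right side of~\eqref{eq:schur} then equals~$n+\oct(G)$ by Lemma~\ref{lemma:cover}.
\end{proof}

\section{A randomized polynomial kernel for odd cycle transversal}

It remains to find a small set~$X$ and to count the bits of~$S$.

\subsection{The approximate solution}\label{section:approx}

\begin{lemma}\label{lemma:approx}
Given a graph~$G=(V,E)$ and an integer~$k\ge1$, one can in deterministic polynomial time either conclude that~$\oct(G)>k$ or find an odd cycle transversal of size at most~$4k\ln(4k)$.
\end{lemma}

\begin{proof}
We look for vertex weights~$w\ge0$ with total~$w(V)\le k$ such that every odd cycle has weight at least~$1$. This linear program is solvable in polynomial time by the ellipsoid method~\cite{GLS}, since a lightest odd cycle can be found by shortest path computations in the bipartite double cover. The indicator vector of a transversal of size at most~$k$ is feasible, so infeasibility shows that~$\oct(G)>k$. Otherwise fix a solution~$w$.

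Suppose that~$G$ has a non-bipartite component~$K$, and pick a vertex~$s$ in it. For~$v\in K$, let~$d(v)$ be the least weight of a path from~$s$ to~$v$, counting both ends. For~$r\ge0$ put
\[
  B_r=\{v\in K:d(v)\le r\},\qquad N_r=\{v\in K:d(v)-w(v)\le r<d(v)\}.
\]
The set~$B_r\cup N_r$ contains~$s$. It also contains all neighbors of~$B_r$, as~$d(v)-w(v)\le d(u)$ for every edge~$uv$ of~$K$. For~$r<1/2$ the graph~$G[B_r]$ is bipartite: color it by the parity of depth in a shortest path tree from~$s$, and note that a monochromatic edge~$uv$ would close an odd cycle of weight at most~$d(u)+d(v)<1$. In particular~$N_r\ne\emptyset$ for~$r<1/2$, since otherwise~$B_r$ would be all of~$K$.

Let~$f(r)=\int_0^r|N_\rho|\,d\rho$. Then~$f(1/4)\ge1/4$. Only vertices~$v\in B_r\cup N_r$ contribute to~$f(r)$, each at most~$w(v)$, so~$f(r)\le w(B_r\cup N_r)\le k$. Therefore
\[
  \int_{1/4}^{1/2}\frac{|N_r|}{f(r)}\,dr=\ln\frac{f(1/2)}{f(1/4)}\le\ln(4k),
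\]
and some~$r\in[1/4,1/2)$ satisfies
\begin{equation}\label{eq:region}
  |N_r|\le4\ln(4k)\cdot w(B_r\cup N_r).
\end{equation}
The two sets change at no more than~$2|V|$ values of~$r$, so we find such an~$r$ by minimizing~$|N_r|/w(B_r\cup N_r)$ over this interval.

Starting from~$X=\emptyset$, add~$N_r$ to~$X$, delete~$B_r\cup N_r$ from the graph, and repeat with the same weights until the remaining graph is bipartite. In~$G-X$, the deleted sets~$B_r$ and the final remainder induce bipartite graphs with no edges between them. So~$X$ is an odd cycle transversal. The deleted sets are disjoint, and summing~\eqref{eq:region} gives~$|X|\le4\ln(4k)\cdot w(V)\le 4k\ln(4k)$.
\end{proof}

\subsection{Kernelization}

We compress into the following problem, which we call \PN. It is in NP, with the set~$U$ as witness.
\begin{quote}
{\bf Input:} A square matrix~$S$ over~$\F_{2^m}$, with~$m=2\cdot3^j$ given in unary, and an integer~$\ell$.\\
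{\bf Question:} Is there a set~$U$ of indices with~$\nul S[U,U]\ge\ell$?
\end{quote}
Let~$(G,k)$ be an instance of OCT with~$n$ vertices. We may assume~$1\le k<n$, as the other cases can be decided directly. Below, to \emph{answer} means to output a fixed YES- or NO-instance.
\begin{enumerate}
\item Apply Lemma~\ref{lemma:approx}. Answer NO if it finds that~$\oct(G)>k$. Otherwise let~$X$ be the transversal it returns and put~$t=|X|$. Answer YES if~$t\le k$.\label{step:approx}
\item Let~$b=2t+k+\lceil\log_2(2n)\rceil$, and draw the matrix~$A$ of Section~\ref{section:encoding} over a field~$\F_{2^m}$ with~$b\le m\le3b$. Answer YES if~$A[L,R]$ is singular. Otherwise compute~$S$.
\item If~$t\le\log_2n$, answer the instance~$(S,t-k)$ by trying all~$4^t\le n^2$ sets~$U$. Otherwise output~$(S,t-k)$.\label{step:output}
\end{enumerate}

\begin{theorem}\label{theorem:main}
Both \OCT and \EBip have randomized compressions of size~$\BigOh(k^3\log^3k)$ into \PN, with no false negatives and error at most~$2^{-k}$. In particular, they have such compressions of size~$\BigOh(k^{4.5})$ and~$\tilde\BigOh(k^3)$, respectively.
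\end{theorem}

\begin{proof}
The algorithm runs in polynomial time, and Step~\ref{step:approx} makes no errors. Suppose that it gets past this step. If~$\oct(G)\le k$, then by Lemma~\ref{lemma:nullity} either~$A[L,R]$ is singular or~$\nu(S)\ge t-k$, so the output is always a YES-instance. If~$\oct(G)>k$, then with probability at least~$1-2n4^t/2^b\ge1-2^{-k}$ the block is invertible and~$\nu(S)=t-\oct(G)<t-k$, so the output is a NO-instance. When Step~\ref{step:output} outputs the matrix, both~$k$ and~$\log_2n$ are less than~$t$, whence~$m=\BigOh(t)$. The output then has~$\BigOh(t^2m)=\BigOh(t^3)=\BigOh(k^3\log^3k)$ bits.

For \EBip we use the usual reduction to OCT, which preserves~$k$. We may assume~$k<|E|$. Replace each vertex by~$k+1$ nonadjacent copies. Replace each edge~$e=uv$ by two adjacent new vertices~$e_u$ and~$e_v$, joined to all copies of~$u$ and of~$v$, respectively. Suppose that a 2-coloring of~$G$ has at most~$k$ monochromatic edges. Give the copies of each vertex~$u$ the color of~$u$ and all vertices~$e_u$ the other color, and delete one of~$e_u,e_v$ for each monochromatic edge~$e=uv$. What remains is properly colored. Conversely, take a proper 2-coloring of the new graph after at most~$k$ deletions, and give each vertex of~$G$ the color of one of its surviving copies. An edge~$e=uv$ can be monochromatic only if~$e_u$ or~$e_v$ was deleted, since otherwise a path of length three joins the chosen copies. So at most~$k$ edges are monochromatic.
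\end{proof}

The kernelization results of~\cite{KW} follow in the same way as there.

\begin{corollary}
There are polynomial coRP-kernelizations for \OCT, \EBip, \textsc{Balanced Subgraph}, and \textsc{Tanglegram Layout} in the sense of~\cite{BHTW}.
\end{corollary}

\begin{proof}
\textsc{Balanced Subgraph} is \EBip in which some edges may demand equal colors. Subdividing each such edge once reduces it to \EBip; parallel edges do not affect the reduction above. \textsc{Tanglegram Layout} reduces to \textsc{Balanced Subgraph} in polynomial time with the same parameter~\cite{BHTW}. So all four problems compress into \PN. They are NP-hard~\cite{GJ,FKP}, and we append a Karp reduction as in Section~\ref{section:prelim}.
\end{proof}

\section{Conclusion}

Given an approximate solution, the optimum of OCT can be read off the principal submatrices of one Schur complement. This yields the compression theorem of Kratsch and Wahlstr\"om by an elementary argument, with size~$\tilde\BigOh(k^3)$ for the vertex version as well as the edge version. It does not yield the cut-covering sets of~\cite{KW2} or the deterministic kernel of~\cite{KK}.

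Dell and van Melkebeek~\cite{DvM} rule out compressions of OCT of size~$\BigOh(k^{2-\epsilon})$ without false negatives, unless~$\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Our matrix has only~$\tilde\BigOh(k^2)$ entries, so the gap lies in their length. It would be interesting to know whether shorter entries suffice for constant error.

\end{document}
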